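\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbN}{\mathbb{N}}
\newcommand{\dbS}{\mathbb{S}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ult}{{\textstyle\prod_{\calU}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
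\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher terms of the descending central sequence]{On the higher terms of the descending central sequence of absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $G_F$ be the absolute Galois group of a field $F$ with a primitive $p$th root of unity.
We show that each term $G_F^{(n)}$ of the descending $p$-central sequence contains the intersection of the open normal subgroups whose quotients lie in a finite list of $p$-groups.
For $n\leq p+1$ one list serves all such fields.
For arbitrary $n$ we assume that $F$ has finite virtual cohomological dimension, and the list depends only on $p$, $n$ and this dimension.
The proof uses homological stability for general linear groups and higher algebraic $K$-theory.
\end{abstract}

\maketitle

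\section{Introduction}
Fix a prime number $p$. We compare two filtrations of a profinite group $G$ by closed normal subgroups.
The first is the \textbf{descending $p$-central sequence}
\[
G^{(1)}=G,\qquad G^{(n+1)}=(G^{(n)})^p[G^{(n)},G].
\]
The second records the size of finite quotients. For $b\geq0$ put
\[
\Delta_b(G)=\bigcap\{N\ |\ N \text{ open and normal in } G,\ (G:N) \text{ divides } p^b\}.
\]
One always has $G^{(b+1)}\leq\Delta_b(G)$.
There is no general inclusion in the other direction: it may happen that no $\Delta_b(G)$ lies in $G^{(3)}$ (Example \ref{extraspecial}).

Let $G_F$ denote the absolute Galois group of a field $F$, and $G_F(p)$ its maximal pro-$p$ quotient.
When $\mathrm{char}\,F\neq p$, put $F'=F(\mu_p)$ for $p$ odd and $F'=F(\mu_4)$ for $p=2$, and let
\[
c(F)=\cd G_{F'}(p).
\]
By the norm residue theorem, $c(F)\leq c$ if and only if $K^M_{c+1}(F')/p=0$.
For instance, $c(F)$ is finite whenever $F$ has finite transcendence degree over a prime field, or over a local, real closed or separably closed field.

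\begin{mainthm}
Let $n\geq2$, and let $F$ range over the fields containing a primitive $p$th root of unity.
\begin{enumerate}
\item[(a)] For every $c\geq0$ there is an integer $b=b(p,n,c)$ such that $\Delta_b(G_F)\leq G_F^{(n)}$ whenever $c(F)\leq c$.
\item[(b)] If $n\leq p+1$, there is an integer $b=b(p)$ such that $\Delta_b(G_F)\leq G_F^{(n)}$ for all $F$.
\end{enumerate}
\end{mainthm}

Thus the fixed field of $G_F^{(n)}$ lies in a compositum of Galois extensions of $F$ with groups in a fixed finite list, however large $F^\times/(F^\times)^p$ may be.

The case $n=3$ is known in a sharper form.
For $p$ odd, Efrat and Min\'a\v c \cite{EM11} proved that $G_F^{(3)}$ equals the intersection of the open normal subgroups with quotient $1$, $\dbZ/p^2$ or $M_{p^3}$.
The counterpart for $p=2$ is due to Villegas \cite{Vi88} and Min\'a\v c--Spira \cite{MS96}, and the third term of the Zassenhaus filtration $G_{(n)}$ is treated in \cite{EM17}.
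For general $n$, intersection theorems were obtained for free pro-$p$ groups (\cite{Ef14a}, \cite{Ef14b}, \cite{MT15}), and for odd rigid fields and Demushkin groups of rank $2$ \cite{MT15}.
They are tied to the Kernel Unipotent Conjecture of Min\'a\v c and T\^an, which proposed to describe $G_{(n)}$ by the representations in the group $\dbU_n(\dbF_p)$ of unipotent upper triangular matrices.
A recent theorem of Min\'a\v c, T\^an and Tr\`a \cite{MTT25} describes $G_{(n+1)}$ when the relations of $G$ have Zassenhaus degree at least $n$, using an infinite list of groups.

The Main Theorem has two consequences which we mention here.
First, under its hypotheses, the kernels of the representations $G_F\to\dbU_m(\dbF_p)$ intersect inside the $n$th Zassenhaus subgroup, for an $m$ which is uniform in $F$ (Corollary \ref{kernel}).
Second, with no assumption on roots of unity, a pro-$p$ extension of a field with $c(F)<\infty$ lies in a compositum of extensions of bounded degree \emph{if and only if} its group is nilpotent of finite exponent (Corollary \ref{composita}).
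Such composita were studied over number fields in \cite{Ch13} and \cite{GG14}.

Our result stops short of a full extension of \cite{EM11} in two respects.
We obtain an inclusion, with a non-explicit $b$, and not an equality with an explicit list.
Also, for $n>p+1$ we have not removed the dependence on $c$.
What we prove for all fields and all $n$ is a version up to bounded $p$-torsion (Theorem \ref{modules}(b)).

The proof for $n=3$ rests on the Merkurjev--Suslin theorem, by which every relation among cup products is a sum of relations of bounded size.
Higher $n$ calls for a similar statement about higher syzygies.
We do not approach this through the vanishing of Massey products, which fails in general \cite{MTT26}.
Instead we use the fact that, by homological stability, the $K$-theory of a field in a given range of degrees is built from tuples of boundedly many matrices of bounded size.
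Each such tuple can be handled in an extension of bounded degree.

Section 2 lists the results from $K$-theory that we use.
In \S3 we assemble the extensions of degree at most $p^b$ into a complex of permutation modules.
The boundedness statement is proved for general linear groups in \S4, and for $K$-theory in \S5.
It is converted into the vanishing of a first Galois cohomology group in two ways: by topological $K$-theory when $c(F)$ is bounded (\S6), and by Adams operations in general (\S7).
The Main Theorem follows in \S8, and \S9 contains examples.

\section{Preliminaries}
Until the end of \S7, every field has a chosen primitive $p$th root of unity $\zeta_p$.
Given such a field $F$, we write $\Omega$ for its maximal Galois pro-$p$ extension and $G=\Gal(\Omega/F)$.
A field is \textbf{$p$-closed} if it has no cyclic extension of degree $p$. Thus $\Omega$ is $p$-closed.
The norm residue theorem \cite{Vo11} gives $H^i(\Omega,\dbF_p)=0$ for $i>0$.
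Hence for $F\subseteq L\subseteq\Omega$ the Galois cohomology complex $R\Gamma(L,\dbZ/p^a)$ may be computed with the group $\Gal(\Omega/L)$.

\subsection*{A)\ Spectra}
We work in the $\infty$-category of spectra \cite{Lu17}, and regard chain complexes as spectra, so that $H^i=\pi_{-i}$.
A spectrum is \textbf{$m$-connective} if $\pi_t=0$ for $t<m$.
We write $X/p$ for the cofiber of $p$ on $X$, and $X^\wedge$ for the $p$-completion.
Complex $K$-theory and its connective cover are denoted by $KU$ and $ku$.
The Adams self-map $v\colon\Sigma^d\dbS/p\to\dbS/p$, where $d>0$, acts naturally on every $X/p$, and $(ku/p)[v^{-1}]=KU/p$ \cite{Ad66}.

We say that a cosimplicial spectrum $Y^\bullet$ has \textbf{width $\leq c$} if $H^s(\pi_tY^\bullet)=0$ for all $s>c$ and all $t$.
The spectral sequence $H^s(\pi_tY^\bullet)\Rightarrow\pi_{t-s}\Tot Y^\bullet$ then converges strongly, with a finite filtration.
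Comparing these spectral sequences gives:

\begin{lem}\label{width}
Width $\leq c$ is preserved by products and by filtered colimits, and on cosimplicial spectra of width $\leq c$ the functor $\Tot$ commutes with both. \qed
\end{lem}

\subsection*{B)\ Algebraic $K$-theory}
We use the following known results.
\begin{enumerate}
\item[(K1)] For any field $L$, the map $H_s(\GL_N(L),\dbF_p)\to H_s(\GL(L),\dbF_p)$ is bijective when $N\geq2s+2$ \cite{vdK80}.
\item[(K2)] For an algebraically closed field $k$ of characteristic $\neq p$, one has $K(k)^\wedge\simeq ku^\wedge$, and $H^*(\GL(k),\dbF_p)$ is the polynomial ring on the Chern classes (\cite{Su83}, \cite{Su84}; see also \cite[Ch.\ 5]{Kn01}).
Moreover, $K_*(k;\dbZ/p^4)$ is the polynomial ring over $\dbZ/p^4$ on the Bott element attached to a primitive $p^4$th root of unity \cite[VI.1]{We13}.
\item[(K3)] On filtered colimits of finite products of fields over a given prime field, $K$ has a natural decreasing filtration $K=\Fil^0K\leftarrow\Fil^1K\leftarrow\cdots$, compatible with finite products and filtered colimits.
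For a field $L$ of characteristic $\neq p$, the spectrum $\Fil^jK(L)$ is $j$-connective, and naturally
\[
\gr^jK(L)/p^a\simeq\bigl(\tau^{\leq j}R\Gamma(L,\mu_{p^a}^{\otimes j})\bigr)[2j].
\]
This is the motivic filtration combined with the norm residue theorem (\cite{FS02}, \cite{Le08}, \cite{Vo11}; see also \cite[Th.\ 1.1]{ElM23}).
\item[(K4)] For $\ell\geq1$, the Adams operation $\psi^\ell$ is a natural endomorphism of the filtered spectrum $K[1/\ell]$. On $\gr^j$ it is naturally homotopic to multiplication by $\ell^j$ (\cite[\S3.3]{BH20}, \cite[App.\ B]{ElM23}).
\end{enumerate}

By (K3), the map from the $K$-theory of a $p$-closed field to that of its algebraic closure is an equivalence modulo $p$.
It therefore induces an isomorphism on the mod $p$ homology of $B\GL^+$, that is, of $\GL$.
So (K2) holds for every $p$-closed field.
In particular, $\pi_t(K(\Omega)/p^a)=0$ for odd $t$.
If $\mu_{p^4}\subseteq F$, the powers of the Bott element reduce to classes
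\begin{equation}\label{bott}
\beta_j\in\pi_{2j}(K(F)/p)\quad\text{which generate}\quad\pi_{2j}(K(\Omega)/p)\cong\dbF_p,\qquad j\geq0.
\end{equation}

\section{Extensions of bounded degree}
Let $\calP=\calP(F)$ be the poset of finite Galois subextensions $L/F$ of $\Omega/F$, and let $\calP_b$ consist of those with $[L:F]\leq p^b$.
The compositum maps $\calP_b\times\calP_{b'}$ to $\calP_{b+b'}$.
For a functor $\Phi$ from $\calP$ to spectra we put
\[
\Phi_b=\hocolim_{L\in\calP_b}\Phi(L).
\]
It is filtered by skeleta $\sk_s\Phi_b$, with
$\sk_s/\sk_{s-1}=\Sigma^s\bigoplus\Phi(L_0)$, the sum being over all chains $L_0\subseteq\cdots\subseteq L_s$ in $\calP_b$.

\subsection*{A)\ Permutation modules}
For $\Lambda=\dbZ/p^a$, let $\Lambda\{L\}$ be the $G$-module of all functions $\Gal(L/F)\to\Lambda$.
It is covariant in $L$ by inflation.
Define a simplicial $G$-module $S^b(\Lambda)$ by
\[
S^b_s(\Lambda)=\bigoplus_{L_0\subseteq\cdots\subseteq L_s\text{ in }\calP_b}\Lambda\{L_0\},
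\]
where the faces omit a field and the degeneracies repeat one.
We use the same symbol for its unnormalized chain complex, and write $\sk_mS^b(\Lambda)$ for the subcomplex in degrees $\leq m$.
Put
\[
V_b(\Lambda)=H_0(S^b(\Lambda)),\qquad V_b=V_b(\dbF_p).
\]
The subgroup $\Delta_b(G)$ acts trivially on $V_b(\Lambda)$.
The map $\Lambda=V_0(\Lambda)\to V_b(\Lambda)$ is injective, as one sees by mapping $V_b(\Lambda)$ to the functions on $G$.

The next lemma is a quantitative case of the fact that Frobenius kills the higher homotopy of a simplicial commutative $\dbF_p$-algebra (cf.\ \cite[\S11]{BS17}).

\begin{lem}\label{boolean}
For $s\geq1$, the map $H_s(S^b(\dbF_p))\to H_s(S^{pb}(\dbF_p))$ is zero.
\end{lem}
\begin{proof}
Multiplying functions, and taking termwise composita of chains, makes $\bigcup_bS^b(\dbF_p)$ a simplicial commutative $\dbF_p$-algebra with $S^bS^{b'}\subseteq S^{b+b'}$.
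The identity $z^p=z$ holds in each summand, and hence everywhere.

Represent a homology class by $z\in S_s^b$ all of whose faces vanish, and let
\[
w=(s_0z)\bigl(1-(s_1z)^{p-1}\bigr)\in S^{pb}_{s+1}.
\]
The simplicial identities give $d_0w=z$, $d_1w=z-z^p=0$, and $d_iw=0$ for $i\geq2$.
So $z$ is the boundary of $w$.
\end{proof}

\subsection*{B)\ Ultraproducts}
We keep track of uniformity by ultraproducts; for their use with spectra, compare \cite{BSS20}.
Fix a nonprincipal ultrafilter $\calU$ on $\dbN$.
For spectra or abelian groups $X_i$, let $\ult X_i=\varinjlim_{I\in\calU}\prod_{i\in I}X_i$.
This operation is exact and commutes with homotopy groups.

\begin{lem}\label{uniform}
Suppose that for each field $F$ in some class we are given a sequence of abelian groups $A_0(F)\to A_1(F)\to\cdots$.
Assume that $\varinjlim_b\ult A_b(F_i)=0$ for every sequence $(F_i)$ in the class.
Then for every $b$ there is $b'\geq b$ such that $A_b(F)\to A_{b'}(F)$ is zero for all $F$ in the class.
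\end{lem}
\begin{proof}
If this fails for $b$, choose $F_i$ and $x_i\in A_b(F_i)$ with nonzero image in $A_{b+i}(F_i)$.
Then $(x_i)$ is nonzero in the direct limit.
\end{proof}

Given fields $F_i$ and functors $\Phi=\Phi_{F_i}$ from $\calP(F_i)$ to spectra, we define
\[
\Phi^\flat=\varinjlim_b\ult(\Phi_{F_i})_b.
\]
The operation $\Phi\mapsto\Phi^\flat$ is exact and preserves $m$-connectivity.

\begin{lem}\label{ring}
If $\Phi$ takes values in $E_\infty$-rings, then $\Phi^\flat$ is an $E_\infty$-ring, naturally in $\Phi$.
Its product is induced by the maps $\Phi(L)\wedge\Phi(L')\to\Phi(LL')$.
\end{lem}
\begin{proof}
The poset $\mathcal Q=\{(L,b)\ |\ L\in\calP_b\}$ is symmetric monoidal under $(L,b)\otimes(L',b')=(LL',b+b')$.
Since the compositum is the coproduct in $\calP$, the functor $(L,b)\mapsto\Phi(L)$ is lax symmetric monoidal \cite[\S2.4.3]{Lu17}.
So is its left Kan extension along the symmetric monoidal projection $\mathcal Q\to(\dbN,\leq,+)$, because this Kan extension respects Day convolution.
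Its value at $b$ is $\Phi_b$, as $\calP_b\times\{b\}$ is cofinal in $\{(L,b')\in\mathcal Q\ |\ b'\leq b\}$.
Thus $(\Phi_b)_b$ is a filtered $E_\infty$-ring.
Now take the ultraproduct, and then the colimit over $b$.
\end{proof}

\section{Homology of general linear groups}
In this section homology has coefficients in $\dbF_p$.
Fix $m\geq0$, $j\geq1$, and let $\Gamma=(\GL_N)^j$, where either $N=1$ or $N\geq2m+2$.
Using $\zeta_p$, we embed $D=(\dbZ/p)^{Nj}$ in the diagonal matrices of every $\Gamma(L)$.
Let $B_*(H)$ be the bar complex of a group $H$ over $\dbF_p$, so $B_s(H)$ has the basis $H^s$.
The \textbf{length} of a chain is the number of basis elements occurring in it.

\begin{lem}\label{standard}
For $s\leq m$ there is a subspace $Z_s\subseteq B_s(D)$ of cycles which maps isomorphically onto $H_s(\Gamma(\Omega))$ for every $p$-closed field $\Omega$.
\end{lem}
\begin{proof}
By duality, it suffices to show that in degrees $\leq m$ the restriction $H^*(\Gamma(\Omega))\to H^*(D)$ is injective, with image independent of $\Omega$.
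By the K\"unneth formula we may take $j=1$.
If $N=1$, then $\Omega^\times/\mu_{p^\infty}$ is uniquely $p$-divisible, so $H^*(\Omega^\times)=\dbF_p[c_1]$.
If $N\geq2m+2$, we apply (K1) and (K2).
In both cases the cohomology in degrees $\leq m$ agrees with $\dbF_p[c_1,\ldots,c_N]$.
The Chern classes restrict, up to nonzero scalars, to the elementary symmetric polynomials in the Bocksteins of the $N$ coordinates of $D$.
These polynomials are algebraically independent.
\end{proof}

\begin{lem}\label{filling}
For every $l$ there is $l'$ with the following property.
Let $E$ be a field, $s\leq m$, and $z\in B_s(\Gamma(E))$ a cycle of length $\leq l$.
Then there is a Galois $p$-extension $E'/E$ of degree $\leq l'$ such that $z=z_0+\partial w$, where $z_0\in Z_s$ and $w\in B_{s+1}(\Gamma(E'))$ has length $\leq l'$.
\end{lem}
\begin{proof}
Otherwise, choose a counterexample $(E_i,s_i,z_i)$ for each value $l'=i$.
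For $\calU$-almost all $i$, the degree $s_i$, the length of $z_i$ and its coefficients are the same.
So the $z_i$ define a cycle $z$ over the field $E=\ult E_i$.
By Lemma \ref{standard}, $z=z_0+\partial w$ over some finite Galois $p$-extension $E'/E$.
We have $E'=\ult E_i'$, where for almost all $i$ the extension $E_i'/E_i$ is Galois of the same degree.
The equation $z=z_0+\partial w$ follows from finitely many equalities between matrices.
It therefore gives an equation $z_i=z_0+\partial w_i$ over $E'_i$ for almost all $i$, with $w_i$ no longer than $w$.
For large $i$ this is a contradiction.
\end{proof}

Let $B_*^b\subseteq B_*(\Gamma(\Omega))$ be the sum of the subcomplexes $B_*(\Gamma(L))$, $L\in\calP_b$.
The fields in $\calP_b$ over which a given basis element is defined, if there are any, have a least member.
Hence each $L\mapsto B_s(\Gamma(L))$ is a projective diagram of vector spaces on $\calP_b$, and
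\begin{equation}\label{hocolimB}
\hocolim_{L\in\calP_b}B_*(\Gamma(L))\simeq B^b_*.
\end{equation}

We now remove the bound on the length.
The argument is one of acyclic carriers, in the spirit of Suslin's universal homotopies \cite{Su84}.

\begin{prop}\label{GL}
For every $b$ there is $b'$, independent of $F$, such that for $s\leq m$ every cycle in $B^b_s$ is homologous in $B_*^{b'}$ to an element of $Z_s$.
\end{prop}
\begin{proof}
By induction on $s\leq m$ we construct linear maps $r\colon B_s^b\to Z_s$ and $h\colon B^b_s\to B_{s+1}(\Gamma(\Omega))$ with
\[
\mathrm{id}=r+\partial h+h\partial.
\]
We also require constants $l_s,b_s$, independent of $F$, such that for each basis element $\sigma$ of $B^b_s$ the chain $h\sigma$ has length $\leq l_s$ and is defined over a single field in $\calP_{b_s}$.
In degree $-1$ all maps and constants are zero.

Let $\sigma$ be a basis element of $B_s^b$, and put $z=\sigma-h\partial\sigma$.
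By induction $\partial z=r\partial\sigma$.
This element of $Z_{s-1}$ is a boundary in $B_*(\Gamma(\Omega))$, so it vanishes by Lemma \ref{standard}.
Thus $z$ is a cycle of length $\leq1+(s+1)l_{s-1}$, defined over a field $E\in\calP_{b+(s+1)b_{s-1}}$.
Write $z=z_0+\partial w$ over $E'\subseteq\Omega$ as in Lemma \ref{filling}, and set $r\sigma=z_0$, $h\sigma=w$.
The Galois closure of $E'/F$ lies in $\Omega$ and has degree at most $[E':F]!$.
This gives $l_s$ and $b_s$.

For a cycle $x\in B_s^b$ we now have $x=rx+\partial hx$. So we may take $b'=\max\{b,b_0,\ldots,b_m\}$.
\end{proof}

\section{Functors of bounded type}

\begin{defin}
A functor $\Phi$ from fields to spectra has \textbf{bounded type} if for every sequence of fields $F_i$, with maximal pro-$p$ extensions $\Omega_i$, the natural map
$\Phi^\flat\to\ult\Phi(\Omega_i)$ is an equivalence.
\end{defin}

The cofiber of this map is exact in $\Phi$, and is $m$-connective when all values of $\Phi$ are.
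Consequently:
\begin{enumerate}
\item[(i)] bounded type is preserved by shifts, extensions and cofibers;
\item[(ii)] $\Phi$ has bounded type if, for each $m$, there is a map in either direction between $\Phi$ and a functor of bounded type whose cofiber has $m$-connective values;
\item[(iii)] the realization of a simplicial object in $0$-connective functors of bounded type has bounded type (apply (i) and (ii) to the skeleta).
\end{enumerate}
Constant functors have bounded type, because $\calP_b$ has a least element.

\begin{thm}\label{Kbounded}
For $a\geq1$, the functors $K/p^a$ and $L\mapsto\tau^{\leq1}R\Gamma(L,\mu_{p^a})$ have bounded type.
\end{thm}
\begin{proof}
Let $Y(L)$ be either $\tau_{\geq1}K(L)$ or $L^\times[1]$.
On fields $K_0=\dbZ$ is constant, and by Kummer theory $\tau^{\leq1}R\Gamma(L,\mu_{p^a})$ is a shift of the cofiber of $p^a$ on $L^\times$.
By (i) it therefore suffices to show that $Y/p$ has bounded type.

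The space $X=\Omega^\infty Y$ is $B\GL(L)^+$ in the first case and $B\GL_1(L)$ in the second.
Fix $m$ and $j\geq1$, and take $\Gamma$ as in \S4, with $N=2m+2$ or $N=1$, respectively.
By (K1), the natural map $B_*(\Gamma(L))\to H\dbF_p\wedge X(L)^j_+$ is an isomorphism on $\pi_s$ for $s\leq m$.
Both sides are $0$-connective, so this remains true after applying $\flat$.
By (\ref{hocolimB}), for $s\leq m$ we have maps
\[
Z_s\longrightarrow\pi_s(H\dbF_p\wedge X^j_+)^\flat=\varinjlim_b\ult H_s(B^b_*)\longrightarrow\ult H_s(\Gamma(\Omega_i)).
\]
Since $Z_s$ is finite, it equals its ultrapower.
So the first map is surjective by Proposition \ref{GL}, and the composite is bijective by Lemma \ref{standard}.
Hence the second map is bijective.
As $m$ is arbitrary, $H\dbF_p\wedge X^j_+$ has bounded type.

A finite simplicial model of the $k$-sphere presents $\Omega^\infty\Sigma^kY$, naturally, as the realization of a simplicial space whose terms are finite powers of $X$.
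By (iii) and (i), $H\dbF_p\wedge\Sigma^\infty\Omega^\infty\Sigma^kY$ has bounded type.
The counit $\Sigma^{-k}\Sigma^\infty\Omega^\infty\Sigma^kY\to Y$ has $k$-connective cofiber, by the Freudenthal theorem.
So $H\dbF_p\wedge Y$ has bounded type, by (ii).
Finally, each Postnikov truncation $\tau_{\leq m}(\dbS/p)$ is a finite iterated extension of shifts of $H\dbF_p$.
Hence $\tau_{\leq m}(\dbS/p)\wedge Y$ has bounded type for all $m$, and by (ii) so does $Y/p$.
\end{proof}

\begin{cor}\label{ku}
For every sequence of fields, $(K^\flat)^\wedge\simeq ku^\wedge$ as spectra, and $\pi_t(K/p^a)^\flat=0$ for odd $t$.
\end{cor}
\begin{proof}
By the theorem and (K2), $(K^\flat)^\wedge\simeq(\ult ku^\wedge)^\wedge$.
The diagonal $ku^\wedge\to\ult ku^\wedge$ is an equivalence modulo $p$, since the homotopy groups of $ku/p$ are finite.
\end{proof}

\section{Fields of finite cohomological dimension}

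\begin{thm}\label{vanishing}
For all $b,c$ there is $b'$ such that $H^1(G,V_b)\to H^1(G,V_{b'})$ is zero for every field $F$ with $\mu_{p^4}\subseteq F$ and $\cd G\leq c$.
\end{thm}

The proof occupies this section.
Fix a sequence $(F_i)$ of such fields, with groups $G_i$.
Writing $C^\bullet$ for continuous cochains, put
\[
A^\bullet=\varinjlim_b\ult C^\bullet(G_i,V_b(F_i)).
\]
Then $H^s(A^\bullet)=\varinjlim_b\ult H^s(G_i,V_b(F_i))$, which vanishes for $s>c$.
By Lemma \ref{uniform} we have to prove that $H^1(A^\bullet)=0$.
We will show that $A^\bullet$ is the cochain complex of a simplicial profinite set which has the $K$-theory of a point.

\subsection*{A)\ Descent}
For $F=F_i$ and $L\in\calP(F)$, consider the cosimplicial $E_\infty$-algebra over $K(L)$ given by
\[
J^k(L)=K\bigl(L\otimes_F\Omega^{\otimes_F(k+1)}\bigr),\qquad k\geq0.
\]
Recall that if a functor $\Psi$ from $F$-algebras to abelian groups preserves finite products and filtered colimits, then $\Psi(\Omega)$ is a discrete $G$-module and
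\begin{equation}\label{amitsur}
\Psi(\Omega^{\otimes_F(\bullet+1)})=C^\bullet(G,\Psi(\Omega)).
\end{equation}
Since $L\otimes_F\Omega$ is a product of copies of $\Omega$ indexed by $\Gal(L/F)$, this gives $(\pi_0J^\bullet(L))/p=C^\bullet(G,\dbF_p\{L\})$.
It also shows that $J^k(L)/p$ has no odd homotopy, and that multiplication by the class $\beta_j$ of (\ref{bott}) induces an isomorphism
\begin{equation}\label{homotopyJ}
C^\bullet(G,\dbF_p\{L\})\xrightarrow{\ \sim\ }\pi_{2j}(J^\bullet(L)/p),\qquad j\geq0.
\end{equation}
Put $R=(K^\flat)^\wedge$ and $R^k=((J^k)^\flat)^\wedge$.
By Lemma \ref{ring}, $R^\bullet$ is a cosimplicial $E_\infty$-algebra over $R$.

\begin{lem}\label{descent}
The map $R/p\to\Tot(R^\bullet/p)$ becomes an equivalence after inverting $v$.
\end{lem}
\begin{proof}
Let $Q(L)$ be the cofiber of $K(L)/p\to\Tot(J^\bullet(L)/p)$.
We first recall the Quillen--Lichtenbaum estimate for it.
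Filter both sides by (K3).
On $J^k(L)/p$ the $j$th graded piece is concentrated in degree $2j$, and it totalizes to
\[
R\Gamma(G,\dbF_p\{L\})[2j]=R\Gamma(L,\dbF_p)[2j].
\]
The totalization of $\Fil^j$ is $(2j-c)$-connective.
So $Q(L)$ has a filtration whose connectivity tends to infinity, with graded pieces $(\tau^{>j}R\Gamma(L,\dbF_p))[2j]$.
These vanish for $j\geq c$, and it follows that the homotopy of $Q(L)$ lies in degrees $[-c,c]$.

Choose $e$ with $de>2c$.
Then $v^e\colon\Sigma^{de}Q\to Q$ is null as a map of functors on $\calP$, because its source is $(c+1)$-connective and its target has no homotopy above degree $c$.
Hence $Q^\flat[v^{-1}]=0$.

It remains to see that $\flat$ commutes with $\Tot$ on $J^\bullet/p$.
For a finite subposet $\calP'\subseteq\calP_b$, the homotopy colimit over $\calP'$ is a finite colimit, and so commutes with $\Tot$.
Apply (\ref{amitsur}) to
\[
\Psi(B)=\pi_t\hocolim_{L\in\calP'}K(L\otimes_FB)/p.
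\]
The module $\Psi(\Omega)$ is $p$-primary torsion and $\cd G\leq c$, so $\hocolim_{\calP'}J^\bullet/p$ has width $\leq c$.
Now $(J^\bullet/p)^\flat$ is obtained from these objects by filtered colimits and products, and Lemma \ref{width} applies.
\end{proof}

\subsection*{B)\ A simplicial profinite set}
For a profinite set $T=\varprojlim T_\alpha$, with $T_\alpha$ finite, and a spectrum or a pointed space $X$, write $C(T,X)=\varinjlim X^{T_\alpha}$.
For $X=\dbF_p$ this is the ring of continuous functions $T\to\dbF_p$.

\begin{lem}\label{stone}
There is a simplicial profinite set $T_\bullet$ with $A^\bullet=C(T_\bullet,\dbF_p)$, and a map of cosimplicial $R$-algebras $C(T_\bullet,R)\to R^\bullet$ which is an equivalence modulo $p$.
\end{lem}
\begin{proof}
The skeletal filtration gives a first quadrant spectral sequence converging to $\pi_*(J^k/p)_b$.
The functor $C^k(G,-)$ is exact and commutes with direct sums.
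So by (\ref{homotopyJ}), its terms $E^2_{s,t}$ are $C^k(G,H_s(S^b(\dbF_p)))$ for even $t\geq0$, and zero otherwise.
Apply the exact functor $\varinjlim_b\ult$.
By Lemma \ref{boolean}, only the terms with $s=0$ survive.
Therefore $R^k/p$ has no odd homotopy, $(\pi_0R^k)/p=A^k$, and multiplication by $\beta_j$ gives
\begin{equation}\label{homotopyR}
A^k\xrightarrow{\ \sim\ }\pi_{2j}(R^k/p),\qquad j\geq0.
\end{equation}
Here $\beta_j\in\pi_{2j}(R/p)$ is defined by the classes (\ref{bott}) of the fields $F_i$. It generates this group, by Theorem \ref{Kbounded}.

An element $x$ of the ring $A^k$ is represented, for some $b$, by a sequence of finite sums of elements of the rings $C^k(G_i,\dbF_p\{L\})$, $L\in\calP_b(F_i)$.
Each summand equals its $p$th power, and the $p$th power map is additive.
So $x^p=x$ holds at stage $pb$.
By Stone duality, $A^k=C(T_k,\dbF_p)$, where $T_k=\mathrm{Spec}\,A^k$.

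Since $\pi_1(R^k/p)=0$, the ring $\pi_0R^k$ has no $p$-torsion. As $R^k$ is $p$-complete, this ring is therefore $p$-adically complete.
Its idempotents thus correspond bijectively to those of $A^k$.
For a finite set $T$, the $R$-algebra $C(T,R)$ is \'etale.
So the space of $R$-algebra maps from it to an $E_\infty$-algebra $R'$ is the discrete set of decompositions of $1\in\pi_0R'$ into orthogonal idempotents indexed by $T$ \cite[\S7.5.4]{Lu17}.
Passing to limits, the functor sending a Boolean algebra with Stone space $T$ to $C(T,R)$ is left adjoint to the functor sending $R'$ to the idempotents of $\pi_0R'$.
The counit of this adjunction is a map $C(T_\bullet,R)\to R^\bullet$.
Modulo $p$ it induces the isomorphisms (\ref{homotopyR}).
\end{proof}

\subsection*{C)\ From $K$-theory to $H^1$}
For a spectrum or a simply connected pointed space $X$, put
\[
X^T=\Tot\bigl(C(T_\bullet,X)^\wedge\bigr).
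\]
This is functorial in $X$, and it commutes with $\Omega^\infty$ on $2$-connective spectra.
Let $H^*(T,\dbZ_p)$ be the cohomology of the complex of continuous functions $T_\bullet\to\dbZ_p$.

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Corollary \ref{ku} and Lemmas \ref{descent} and \ref{stone}, the inclusion of constants $ku/p\to ku^T/p$ becomes an equivalence after inverting $v$.
As $H^s(A^\bullet)=0$ for $s>c$, the cosimplicial spectrum $C(T_\bullet,ku/p)$ has width $\leq c$.
So $(ku^T/p)[v^{-1}]=KU^T/p$, by Lemma \ref{width}.
Hence the inclusion of constants is an equivalence
\[
KU^\wedge\xrightarrow{\ \sim\ }KU^T.
\]
In particular $T_0$ is nonempty.

Consider the fiber sequence $bu\to KU\to\tau_{\leq0}KU$, where $bu=\tau_{\geq2}KU$.
The spectrum $(\tau_{\leq0}KU)^T$ has no homotopy in positive degrees, and its $\pi_0$ is $H^0(T,\dbZ_p)$.
The group of constants $\pi_0KU^T=\dbZ_p$ injects into the latter, and $\pi_1KU^T=0$.
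Therefore $\pi_0bu^T=\pi_1bu^T=0$.
In other words, the space $BU^T$ is simply connected.

The determinant makes $K(\dbZ,2)=BU(1)$ a retract of the pointed space $BU$.
So $K(\dbZ,2)^T$ is simply connected as well.
Its $\pi_0$ and $\pi_1$ are $H^2(T,\dbZ_p)$ and $H^1(T,\dbZ_p)$.
The exact sequence
\[
H^1(T,\dbZ_p)\to H^1(A^\bullet)\to H^2(T,\dbZ_p)
\]
now gives $H^1(A^\bullet)=0$.
\end{proof}

\section{Arbitrary fields}
Without a bound on the cohomological dimension, we separate the graded pieces of $K$-theory by an Adams operation.
Fix an integer $\ell>1$ whose residue class generates $(\dbZ/p)^\times$, and for $j\geq1$ put
\[
N_j=\prod_{r=1}^{j-2}(\ell^r-1)^2,
\]
the empty product being $1$.
Note that $N_j$ is prime to $p$ for $j\leq p$.

\begin{prop}\label{weights}
For all $a,j\geq1$ and $b\geq0$ there is $b'$ such that, for every field $F$ containing $\mu_{p^a}$, the image of
\[
H^1\bigl(G,\sk_{j-1}S^b(\dbZ/p^a)\bigr)\longrightarrow H^1\bigl(G,\sk_jS^{b'}(\dbZ/p^a)\bigr)
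\]
is killed by $N_j$.
\end{prop}
\begin{proof}
Take a sequence of such fields, and put $h^{i,w}=\pi_{2w-i}(\gr^wK/p^a)^\flat$.
The spectrum $(\Fil^wK/p^a)^\flat$ is $w$-connective.
So there is a convergent spectral sequence starting from the groups $h^{i,w}$, $w\geq0$, with abutment $\pi_{2w-i}(K/p^a)^\flat$.
Its differential $d_r$, $r\geq1$, goes from position $(i,w)$ to position $(i+2r+1,w+r)$.
By (K4), $(\ell^r-1)d_r=0$.

Consider position $(1,j)$. Its limit term is zero by Corollary \ref{ku}.
We have $h^{i,w}=0$ for $i>w$, so an outgoing $d_r$ vanishes unless $r\leq j-2$.
An incoming $d_r$ starts at position $(-2r,j-r)$.
For $w=0,1$ the functor $\gr^wK/p^a$ has bounded type (it is constant for $w=0$, and Theorem \ref{Kbounded} applies for $w=1$).
Hence $h^{i,w}=0$ for $i\neq0$ and $w=0,1$.
So an incoming $d_r$ also vanishes unless $r\leq j-2$.

If an integer $N$ kills a term on page $r+1$, then $N(\ell^r-1)^2$ kills it on page $r$.
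Indeed, for any $x$ the element $(\ell^r-1)x$ is a cycle, its multiple by $N$ is a boundary, and $\ell^r-1$ kills boundaries.
We conclude that $N_jh^{1,j}=0$.

Let $\Theta(L)=\tau^{\leq j}R\Gamma(L,\dbZ/p^a)$, so that $h^{1,j}=H^1(\Theta^\flat)$.
Lemma \ref{uniform}, applied to the groups $N_jH^1(\Theta_b)$, gives $b'$, independent of $F$, such that $N_j$ kills the image of $H^1(\Theta_b)\to H^1(\Theta_{b'})$.

By Shapiro's lemma, $R\Gamma(G,\sk_mS^b(\dbZ/p^a))=\sk_mR\Gamma(-,\dbZ/p^a)_b$.
The cofiber of the map from $\sk_{j-1}\Theta_b$ to this complex, for $m=j-1$, lies in cohomological degrees $\geq(j+1)-(j-1)=2$.
So every class $x$ in $H^1(G,\sk_{j-1}S^b(\dbZ/p^a))$ comes from some $y\in H^1(\sk_{j-1}\Theta_b)$.
The cofiber of $\sk_j\Theta_{b'}\to\Theta_{b'}$ lies in cohomological degrees $\leq j-(j+1)=-1$, so this map is injective on $H^1$.
Hence $N_jy$ vanishes in $H^1(\sk_j\Theta_{b'})$, and $N_jx$ vanishes in $H^1(G,\sk_jS^{b'}(\dbZ/p^a))$.
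\end{proof}

\section{The main results}
For a finite $G$-module $M$, define $M_0=M^G$ and $M_j/M_{j-1}=(M/M_{j-1})^G$.
We say that $M$ has \textbf{level $\leq m$} if $M_m=M$.
No bound is imposed on the order of $M$.

\begin{thm}\label{modules}
Let $m\geq1$. Let $F$ range over the fields containing a primitive $p$th root of unity, and put $G=G_F(p)$.
\begin{enumerate}
\item[(a)] For every $c$ there is $b=b(p,m,c)$ such that, if $c(F)\leq c$, then $\Delta_b(G)$ acts trivially on every finite $\dbF_p[G]$-module of level $\leq m$.
\item[(b)] Put $N=N_1\cdots N_m$. For every $k$ there is $b=b(p,m,k)$ such that
\[
N^m(\sigma-1)M=0
\]
for all $F$, all $\sigma\in\Delta_b(G)$, and all finite $(\dbZ/p^k)[G]$-modules $M$ of level $\leq m$.
In particular, if $m\leq p$ then $\Delta_b(G)$ acts trivially on $M$.
\end{enumerate}
\end{thm}
\begin{proof}
If $U$ is an open normal subgroup of $G$ of index at most $p^u$, then a normal subgroup of $U$ has at most $p^u$ conjugates in $G$.
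Hence $\Delta_{u+bp^u}(G)\leq\Delta_b(U)$.
Restriction to $U$ does not increase the level.
We may therefore adjoin a fixed root of unity of $p$-power order to $F$.
So we assume in (a) that $\mu_{p^4}\subseteq F$ and $\cd G\leq c$, and in (b) that $\mu_{p^k}\subseteq F$.

\medskip
(a)\quad
By Theorem \ref{vanishing} there are $0=b_0\leq b_1\leq\cdots\leq b_m=b$, independent of $F$, such that each map $H^1(G,V_{b_{j-1}})\to H^1(G,V_{b_j})$ is zero.
Start with a linear form $\varphi_0\colon M_0\to\dbF_p=V_0$, and suppose that we have a $G$-map $\varphi_{j-1}\colon M_{j-1}\to V_{b_{j-1}}$.
The obstruction to extending it to $M_j$ lies in $\Ext^1(M_j/M_{j-1},V_{b_{j-1}})$, computed in discrete $\dbF_p[G]$-modules.
This is a finite direct sum of copies of $H^1(G,V_{b_{j-1}})$.
So after composing with $V_{b_{j-1}}\to V_{b_j}$, the map extends to $\varphi_j\colon M_j\to V_{b_j}$.

Let $\varphi_0$ run through a basis of the dual of $M_0$.
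We obtain a $G$-map from $M$ to a power of $V_b$ which is injective on $M^G$.
It is then injective, because $G$ is pro-$p$.
Since $\Delta_b(G)$ acts trivially on $V_b$, it acts trivially on $M$.

\medskip
(b)\quad
Put $\Lambda=\dbZ/p^k$.
Choose $0=b_0\leq\cdots\leq b_m=b$ so that Proposition \ref{weights} holds for $j$ and the pair $(b_{j-1},b_j)$, for all $a\leq k$.
Start with a homomorphism $\varphi_0\colon M_0\to\Lambda=\sk_0S^0(\Lambda)$.
In the derived category of discrete $\Lambda[G]$-modules we construct
\[
\varphi_j\colon M_j\to\sk_jS^{b_j}(\Lambda),
\]
whose restriction to $M_{j-1}$ is $N_j\varphi_{j-1}$ followed by the inclusion of complexes.
The quotient $M_j/M_{j-1}$ is a finite direct sum of trivial modules $\dbZ/p^a$, $a\leq k$.
The terms of $S^{b'}(\Lambda)$ are free, hence injective, over $\Lambda$. So for all $s$ and $b'$ we have compatible isomorphisms
\[
\Ext^1\bigl(\dbZ/p^a,\sk_sS^{b'}(\Lambda)\bigr)\cong H^1\bigl(G,\sk_sS^{b'}(\dbZ/p^a)\bigr).
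\]
By Proposition \ref{weights}, the obstruction to the existence of $\varphi_j$ vanishes.

Taking $H_0$ of $\varphi_m$ gives a $G$-map $\varphi\colon M\to V_b(\Lambda)$ whose restriction to $M_0$ is $N\varphi_0$.
Let $\sigma\in\Delta_b(G)$, and let $x\in M$ satisfy $(\sigma-1)x\in M_0$. Then
\[
N\varphi_0((\sigma-1)x)=(\sigma-1)\varphi(x)=0.
\]
Now $\Lambda$ injects into $V_b(\Lambda)$, and the maps $\varphi_0$ separate the points of $M_0$.
Hence $N(\sigma-1)x=0$.
This implication holds for every module of level $\leq m$.
Applying it successively to $M/M_{m-2},\ldots,M/M_0,M$ gives $N^m(\sigma-1)M=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Both $\Delta_b(G_F)$ and $G_F^{(n)}$ are inverse images of the corresponding subgroups of $G=G_F(p)$.
So it suffices to find $b$ such that $\Delta_b(G)$ maps trivially to every finite quotient $H$ of $G$ with $H^{(n)}=1$.
Write $\gamma_i(H)$ for the lower central series.

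\medskip
(a)\quad
Let $m=p^{n-2}$, and let $I$ be the augmentation ideal of $\dbF_p[H]$.
The module $\dbF_p[H]/I^{m+1}$ has level $\leq m$.
By the theorems of Jennings and Lazard \cite[Th.\ 11.2 and Th.\ 12.9]{DDMS99}, the kernel of the action of $H$ on it is
\[
H\cap(1+I^{m+1})=\prod_{ip^k>m}\gamma_i(H)^{p^k}.
\]
As $ip^k\leq p^{i+k-1}$, every factor has $i+k\geq n$, and so lies in $H^{(n)}=1$.
Thus the module is faithful, and Theorem \ref{modules}(a) applies.

\medskip
(b)\quad
We treat, more generally, all quotients $H$ of class $\leq p$ and exponent dividing a fixed power $p^t$.
The condition $H^{(p+1)}=1$ implies this with $t=p$.
Let $I$ now be the augmentation ideal of $\dbZ[H]$, and put $k=tp$.
For $i\geq1$, the group $I^i/I^{i+1}$ is a quotient of $(H^{\mathrm{ab}})^{\otimes i}$, so $p^k$ kills $I/I^{p+1}$.
Hence $I/I^{p+1}$ embeds in
\[
M=\dbZ[H]/(I^{p+1}+p^k\dbZ[H]),
\]
which has level $\leq p$.
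The kernel of the action of $H$ on $M$ is therefore the dimension subgroup $D_{p+1}(H)=H\cap(1+I^{p+1})$.
By Sjogren's theorem \cite{Sj79}, the exponent of $D_r(H)/\gamma_r(H)$ involves only primes $\leq r-2$.
Since $H$ is a $p$-group, $D_{p+1}(H)=\gamma_{p+1}(H)=1$.
Now apply Theorem \ref{modules}(b).
\end{proof}

\begin{cor}\label{kernel}
In either case of the Main Theorem, put $m=p^b$.
Then the intersection of the kernels of all continuous homomorphisms $G_F\to\dbU_m(\dbF_p)$ lies in $G_F^{(n)}$, and hence in the $n$th Zassenhaus subgroup of $G_F$.
\end{cor}
\begin{proof}
The regular representation embeds every group of order dividing $p^b$ in $\dbU_m(\dbF_p)$.
\end{proof}

In the next corollary $F$ need not contain any nontrivial root of unity.
Let $F_d$ be the compositum of all separable extensions of $F$ of degree at most $d$.

\begin{cor}\label{composita}
Let $F$ be any field, and let $E/F$ be a Galois extension whose group $H$ is pro-$p$.
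\begin{enumerate}
\item[(a)] Assume that $\mathrm{char}\,F=p$ or $c(F)<\infty$.
Then $E\subseteq F_d$ for some $d$ if and only if $H$ is nilpotent of finite exponent.
\item[(b)] If $H$ has class $\leq p$ and exponent dividing $p^t$, then $E\subseteq F_d$, where $d$ depends only on $p$ and $t$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $E\subseteq F_d$.
A Sylow pro-$p$ subgroup of $\Gal(F_d/F)$ maps onto $H$, and it embeds in a product of $p$-groups of order at most $d!$.
So $H$ is nilpotent of finite exponent.

Conversely, if $H$ has class $\leq m$ and exponent dividing $p^t$, then $H^{(mt+1)}=1$.
When $\mathrm{char}\,F\neq p$, we apply to $E(\mu_p)/F(\mu_p)$ part (a) of the Main Theorem, or the general form of part (b) proved above.
This gives $E\subseteq F_d$ with $d=(p-1)p^b$.
When $\mathrm{char}\,F=p$, the group $S=G_F(p)$ is free.
Then $S^{(n)}$ is the intersection of the kernels of the homomorphisms $S\to\dbU_{k+1}(\dbZ/p^{n-k})$, $1\leq k<n$ (\cite{Ef14b}, \cite[\S2]{MT15}), which gives the assertion.
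\end{proof}

\section{Examples}
The first example shows that the Main Theorem is false for general pro-$p$ groups.
Extraspecial groups are used for a similar purpose in \cite{Ch13}.

\begin{exam}\label{extraspecial}
Let $E_g$ be an extraspecial group of order $p^{2g+1}$, and let $G=\prod_{g\geq1}E_g$.
Then $G^{(3)}=1$.
Every nontrivial normal subgroup of $E_g$ contains its center.
So $\Delta_b(G)$ contains this center as soon as $2g+1>b$, and no $\Delta_b(G)$ lies in $G^{(3)}$.
\end{exam}

The second shows that our restriction does not follow from the cohomological axioms of \cite{EM11}, nor from any condition on $G/G^{(3)}$ alone.

\begin{exam}
Let $S_g$ be the free pro-$p$ group on $x_i,y_i,z_i$, $1\leq i\leq g$.
Let $\rho_i\colon S_g\to\dbU_4(\dbF_p)$ send $x_i,y_i,z_i$ to the elementary matrices with entry $1$ in position $(1,2)$, $(2,3)$, $(3,4)$, respectively, and the other generators to $1$.
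Each $\rho_i$ maps $S_g^{(3)}$ into the center.
So $\lambda_g=\sum_i(\rho_i)_{14}$ is a conjugation-invariant homomorphism $S_g^{(3)}\to\dbF_p$, and
\[
\lambda_g([[x_i,y_i],w])=\rho_i(w)_{34}\qquad\text{for }w\in S_g.
\]
Put $P_g=S_g/\Ker(\lambda_g)$. Then $P_g^{(3)}$ has order $p$, and $P_g^{(4)}=1$.
A normal subgroup $N$ of $P_g$ not containing $P_g^{(3)}$ meets it trivially.
By the displayed formula, the $g$ independent characters $(\rho_i)_{34}$ then vanish on $N$, so $(P_g:N)\geq p^g$.
Thus $P_g^{(3)}\leq\Delta_{g-1}(P_g)$.

Let $S$ be the free pro-$p$ group on the disjoint union of all these bases, and let $G$ be its quotient by the closed normal subgroup generated by all the $\Ker(\lambda_g)$.
Each $P_g$ is a retract of $G$, so no $\Delta_b(G)$ lies in $G^{(4)}$.
On the other hand, $G/G^{(3)}\cong S/S^{(3)}$, and $S\cong G_F(p)$ for $F=\overline{\mathbb Q}(t)$.
Moreover, all homomorphisms from $G$ to $\dbZ/p$ and $(\dbZ/p)^2$ lift to $\dbZ/p^2$ and $\dbU_3(\dbF_p)$, respectively.
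So the Bockstein map and the cup product vanish on $H^1(G,\dbF_p)$, and $G$ has Galois relation type in the sense of \cite[\S3]{EM11}.
\end{exam}

\begin{rem}
The two gaps mentioned in the Introduction can be stated as follows.
First, can $b$ be chosen independently of $c$ for every $n$?
By \S\S7--8, this would follow if all the functors $\tau^{\leq j}R\Gamma(-,\dbF_p)$ had bounded type.
Second, for a given $n$, is $G_F^{(n)}$ equal to an intersection of open normal subgroups of bounded index?
The finite groups in our lists may have nontrivial $n$th term, so our argument does not decide this.
\end{rem}

\end{document}
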